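\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Diffusions on trees and graphs: excessive functions\\ and their representing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A diffusion on a tree is a strong Markov process that moves continuously on a real tree. Diffusion spiders, Walsh diffusions with uncountably many rays and the Brownian snake are examples. For every such process we give an explicit formula for the representing measure of an excessive function. This extends the formula of Lempa, Mordecki and Salminen for homogeneous spiders with finitely many legs. No regularity, symmetry, local compactness or Green function is assumed. We invert the formula, determine exactly which measures occur, and give a necessary and sufficient condition for the measure to determine the function. A corresponding formula is proved for graphs with cycles.
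\end{abstract}

\section{Introduction}

The excessive functions of a linear diffusion are mixtures of minimal ones, and Salminen \cite{Sal} expressed the mixing, or representing, measure through Wronskians. Lempa, Mordecki and Salminen \cite{LMS} carried this over to diffusion spiders. These processes go back to Walsh \cite{Walsh} and to Barlow, Pitman and Yor \cite{BPY}: the same regular recurrent diffusion runs on $n$ half-lines glued at a vertex, and an excursion from the vertex uses the $i$th leg with probability $p_i$. The main result of \cite{LMS}, Theorem 3 there, gives the representing measure of an $r$-excessive function $f$ as
\begin{equation}\label{lms}
\sigma_f((x,\infty],i)=\frac{p_i}{c_r}\big(f^+(x,i)\varphi(x)-\varphi^+(x)f(x,i)\big).
\end{equation}
Here $\varphi$ is the Laplace transform of the hitting time of the vertex, $^+$ denotes the right scale derivative, and $c_r=-\varphi^+(0)$. The proof computes the Green function and differentiates the Martin representation of Kunita and Watanabe \cite{KW}.

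Many diffusions on branching spaces fall outside this setting. Freidlin and Wentzell \cite{FW} work on general graphs, and Athreya, Eckhoff and Winter \cite{AEW} construct Brownian motion on locally compact real trees. Spiders with unequal legs and a sticky vertex are studied by Anagnostakis \cite{Ana} and, with a continuum of legs, by Touhami \cite{Tou}. For Walsh processes with a continuum of legs, harmonic and excessive functions are described through a gluing condition by Fitzsimmons and Kuter \cite{FK}, Karatzas and Yan \cite{KY}, and Bayraktar and Zhang \cite{BZ}. Such processes in general have no Green function, so the method of \cite{LMS} does not apply to them.

Formula \eqref{lms} has several other relatives. For nearest neighbour random walks on countable trees, the boundary measure of a harmonic function is computed by Cartier \cite{Car} and by Picardello and Woess \cite{PW}. Favre and Jonsson \cite[Chapter 7]{FJ} match measures on a real tree with potentials by means of directional derivatives. Le Gall \cite{LG} expresses the energy of a measure for the Brownian snake through its densities with respect to Wiener measure.

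The starting point of the present paper is that $-p_i\varphi^+(x)/c_r$ is the probability $\nu(B)$ of finding the spider, at an independent exponential time, in the branch $B$ beyond $(x,i)$. Hence \eqref{lms} reads
\[
\sigma_f(\overline B)=\nu(B)\,\frac{d(f/\varphi)}{d(1/\varphi)}(x,i).
\]
Neither scale nor speed appears here. Our contribution is as follows.
\begin{enumerate}
\item[(i)] Read as a statement about densities, this formula holds for \emph{every} diffusion on a real tree (Theorem \ref{main}). The tree may branch uncountably at every point, and the process may have polar points, one-way passages, sticky points and killing.
\item[(ii)] In the same generality we invert the formula (Theorem \ref{inv}), find all representing measures (Theorem \ref{range}), and decide exactly when the measure determines the function (Theorem \ref{uniq}). The monotonicity and gluing conditions of \cite[Theorem 6]{LMS} become one condition: the derivative of $f$ along a random ray is a supermartingale, with initial mean at most the value of $f$ at the root. The representing measure is its exit measure in the sense of F\"ollmer \cite{Fol}.
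\item[(iii)] We obtain the representing measure on locally finite graphs with cycles, for diffusions that are regular inside the edges and need not be symmetric (Theorem \ref{graph}).
\end{enumerate}
We use two classical ideas. Following Doob \cite{Doob}, the representing measure is the law of the terminal point of the $f$-transform. Our Lemma \ref{last} is a boundary limit theorem of the type of Na\"im \cite{Naim} and Doob, applied at a last exit time (see \cite{MSW} for the process after such times).

The plan of the paper is the following. Section \ref{S} defines the processes, and Section \ref{P} prepares the tools. The formula is proved in Section \ref{M}, and excessive functions are characterized in Section \ref{EX}. Section \ref{GR} treats graphs, and Section \ref{E} contains examples.

\section{Definition of a diffusion on a tree}\label{S}

Let $(T,d)$ be a real tree with an arbitrarily chosen root $o$. The height of $x$ is $|x|=d(o,x)$. We write $x_t$ for the point of the segment $[o,x]$ at height $\min(t,|x|)$, and $x\wedge y$ for the highest common point of $[o,x]$ and $[o,y]$.

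A tree with uncountably many rays is not separable, so measurability refers to a second topology. We assume that $T$ carries a metrizable Lusin topology, equal to or weaker than that of $d$, for which the maps $x\mapsto|x|$ and $x\mapsto x_t$ are Borel. If $(T,d)$ is complete and separable, its own topology will do. For a Walsh diffusion one takes the Euclidean topology of the plane.

A \emph{diffusion on $T$} is a Borel right process $X$ with lifetime $\zeta$ whose paths are $d$-continuous on $[0,\zeta)$. Functions vanish at the cemetery. We put
\[
H_K=\inf\{s\ge0:X_s\in K\},\qquad H_K^+=\inf\{s>0:X_s\in K\}.
\]
A point $z$ is a \emph{barrier} if $X$ started at $z$ never hits $[o,z)$. In particular the root is a barrier. A point $z$ is \emph{returning} if $\P_z(H_z^+<\infty)>0$.

For $t<|x|$, the set $B_t(x)=\{y:|x\wedge y|>t\}$ is a \emph{branch} with base $x_t$. A \emph{forest} is a Borel set $A$ that is a union of branches. It is $d$-open and does not contain $o$. For $y\in A$ let
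\[
\tau(y)=\tau_A(y)=\inf\{t:y_t\in A\}.
\]
The component of $A$ containing $y$ is $B_{\tau(y)}(y)$, and a path started at $y$ can leave $A$ only through $y_{\tau(y)}$.

Let $\overline T$ be the set of isometric maps $y:[0,\ell)\to T$, $t\mapsto y_t$, that start at $o$, where $|y|:=\ell\in[0,\infty]$. Identifying $x\in T$ with $[o,x)$, we see that $\overline T$ consists of the completion of $T$ and its ends. For a forest $A$ put
\[
\overline A=\{y\in\overline T:\ y_t\in A\text{ for some }t<|y|\},
\]
and give $\overline T$ the $\sigma$-field generated by these sets. The sets $\overline A$ with $\tau_A$ constant form a generating $\pi$-system. A finite measure on $\overline T$ is therefore determined by its values on them and its total mass.

Every path has a \emph{terminal point} $\xi\in\overline T$. Its height is $|\xi|=\liminf_{s\uparrow\zeta}|X_s|$. For $t<|\xi|$ the point $(X_s)_t$ is constant for $s$ close to $\zeta$, and this constant is $\xi_t$. We say that $X$ is \emph{eventually in} $D$ if $X_s\in D$ for all $s<\zeta$ close to $\zeta$.

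\section{Preliminaries on excessive transforms}\label{P}

Fix $r\ge0$ and let $Gk(x)=\EE_x\int_0^\zeta e^{-rs}k(X_s)\,ds$. If $r=0$, we take $X$ to be transient, in the sense that there is a Borel function $b>0$ for which $h:=Gb$ is finite. For $r>0$ such a function always exists. We fix one with $h(o)=1$ and define a probability measure on $T$ by
\[
\nu(dy)=G(o,dy)\,b(y).
\]
If $r>0$ and $\zeta=\infty$, the natural choice is $b=r$. Then $h=1$, and $\nu$ is the law of $X$ at an independent exponential time.

Let $q(x,z)=\EE_x(e^{-rH_z};H_z<\infty)$. By continuity of the paths, $q(x,x_t)$ is Borel in $(x,t)$, and
\begin{equation}\label{mult}
q(x,x_t)=q(x,x_{t'})\,q(x_{t'},x_t),\qquad t\le t'.
\end{equation}

A Borel function $f:T\to[0,\infty]$ is \emph{excessive} if $e^{-rs}\EE_xf(X_s)\uparrow f(x)$ as $s\downarrow0$ for every $x$. Let $\cE$ be the class of excessive functions with $f(o)<\infty$. We use standard facts from \cite{Sharpe}. The process $f(X_s)$ is a.s.\ right-continuous, and it is finite under $\P_o$ if $f\in\cE$. The reduced function $\EE_x(e^{-rH_K^+}f(X_{H_K^+}))$ is again excessive; it is Borel for all sets $K$ used below. Two excessive functions agree $\nu$-a.e.\ if and only if they agree along $\P_o$-a.e.\ path. Null sets of $\nu$ cannot be avoided in what follows, since the process may never enter some parts of $T$.

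For $f(x)<\infty$, the $f$-transform \cite[\S62]{Sharpe} is the measure $\Q^f_x$ on paths, of total mass $f(x)$, such that
\begin{equation}\label{htr}
\Q_x^f(\Phi\cdot\Psi\circ\theta_\eta;\ \eta<\zeta)=\EE_x\big(e^{-r\eta}\,\Phi\,\Q^f_{X_\eta}(\Psi);\ \eta<\zeta\big).
\end{equation}
Here $\eta$ is a stopping time, $\Phi,\Psi\ge0$, and $\Phi$ depends on the path up to $\eta$. We write $\Q^f=\Q_o^f$. The \emph{representing measure} of $f\in\cE$ is
\[
\sigma_f=\Q^f(\xi\in\cdot\,).
\]
It has total mass $f(o)$ and does not depend on $b$. Corollary \ref{martin} shows that it is the measure of \cite{LMS} in their setting. For a potential, the transform is obtained by killing:
\begin{equation}\label{pot}
\Q^{Gk}(\Phi)=\EE_o\int_0^\zeta e^{-rs}k(X_s)\,\Phi(X\text{ killed at }s)\,ds .
\end{equation}
Hence $\sigma_{G(kb)}=k\nu$, and in particular $\sigma_h=\nu$.

\begin{lemma}\label{seg}
Let $f\in\cE$.
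\begin{itemize}
\item[\rm(a)] For $\nu$-a.e.\ $y$, the function $t\mapsto f(y_t)$ is finite and right-continuous. If a Borel set is $\P_o$-a.s.\ not visited, then it misses $[o,y]$ for $\nu$-a.e.\ $y$. If it is $\P_o$-a.s.\ visited at only countably many times, then it meets $[o,y]$ in a countable set for $\nu$-a.e.\ $y$.
\item[\rm(b)] If $x$ is not a barrier, then $f(x_t)\to f(x)$ as $t\uparrow|x|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{pot} we may take $y=X_s$ on a typical $\P_o$-path. For $t\le|y|$ let $\lambda_t$ be the last time in $[0,s]$ at which $|X|\le t$. Then $X_{\lambda_t}=y_t$, and $t\mapsto\lambda_t$ is strictly increasing and right-continuous. All three claims follow.

(b) Let $H=H_{[o,x)}$. The event $\{H<\zeta\}$ has positive $\P_x$-probability, and on it $X_H=x$ and $H\circ\theta_H=0$. The strong Markov property gives $\P_x(H=0)=1$. Thus $H_{x_t}\downarrow0$ as $t\uparrow|x|$, and the claim is the right-continuity of $f(X_s)$ at $s=0$.
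\end{proof}

For a $d$-open Borel set $D$ and $f(x)<\infty$ put
\[
f_D(x)=f(x)-\EE_x\big(e^{-rH_{D^c}}f(X_{H_{D^c}})\big)=\Q_x^f(X\text{ never leaves }D).
\]
Note that $h_D(x)=\EE_x\int_0^{H_{D^c}}e^{-rs}b(X_s)\,ds>0$ on $D$.

\begin{lemma}\label{last}
Let $f\in\cE$, let $D$ be a forest, and let $L=\sup\{s<\zeta:X_s\notin D\}$. The limit
\[
R=\lim_{s\downarrow L}\frac{f_D(X_s)}{h_D(X_s)}
\]
exists and is finite $\Q^h$-a.s.\ on $\{L<\zeta\}$, and $\Q^f(L<\zeta)=\Q^h(R;L<\zeta)$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $\cG_\delta$ be generated by $L$ and the path stopped at $L+\delta$. These $\sigma$-fields increase with $\delta$. Let $\eta_1,\eta_2,\dots$ be the successive times at which the current sojourn in $D$ has lasted exactly $\delta$. They are stopping times. The event $\{L+\delta<\zeta\}$ is the disjoint union of the events
\[
\{\eta_k<\zeta,\ X\text{ never leaves }D\text{ after }\eta_k\}.
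\]
On the $k$th of these we have $L+\delta=\eta_k$, so a $\cG_\delta$-measurable $\Phi\ge0$ coincides there with a functional $\Phi_k$ of the path up to $\eta_k$. By \eqref{htr},
\begin{equation}\label{sum}
\Q^f(\Phi;L+\delta<\zeta)=\sum_k\EE_o\big(e^{-r\eta_k}\Phi_k\,f_D(X_{\eta_k});\ \eta_k<\zeta\big).
\end{equation}
Comparing with the same identity for $h$, we get
\[
\Q^f(\Phi;L+\delta<\zeta)=\Q^h(\Phi N_\delta),\qquad N_\delta:=\frac{f_D}{h_D}(X_{L+\delta})\,\one_{\{L+\delta<\zeta\}}.
\]
Since the events $\{L+\delta<\zeta\}$ decrease in $\delta$, the process $(N_\delta)_{\delta>0}$ is a non-negative $\Q^h$-supermartingale with means at most $f(o)$. It is right-continuous, because on $D$ both $f_D$ and $h_D$ are differences of excessive functions. By the backward convergence theorem, $N_\delta$ converges a.s.\ and in $L^1$ as $\delta\downarrow0$. Take $\Phi=1$ to conclude.
\end{proof}

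\section{The representing measure}\label{M}

For $f\in\cE$ and $t<|y|$, define the derivative of $f$ at $y_t$ in the direction of $y$ by
\begin{equation}\label{der}
\partial_tf(y)=\lim_{t'\downarrow t}\ \frac{f(y_{t'})-q(y_{t'},y_t)f(y_t)}{h(y_{t'})-q(y_{t'},y_t)h(y_t)}.
\end{equation}
The numerator is non-negative and the denominator is positive. To have a jointly Borel function, we take the upper limit along rational $t'$ wherever the limit fails to exist, and count the quotient as $0$ if $f(y_{t'})=\infty$. For $t\ge|y|$ we put $\partial_tf(y)=0$.

\begin{theorem}\label{main}
Let $X$ be any diffusion on $T$, let $f\in\cE$, and let $A$ be a forest. For $\nu$-a.e.\ $y\in A$ the limit \eqref{der} exists and is finite at $t=\tau_A(y)$, and
\begin{equation}\label{formula}
\sigma_f(\overline A)=\Q^f(X\text{ is eventually in }A)=\int_A\partial_{\tau_A(y)}f(y)\,\nu(dy).
\end{equation}
In particular,
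\begin{equation}\label{root}
\sigma_f(\{o\})=f(o)-\int\partial_0f\,d\nu ,
\end{equation}
and $\sigma_f(\overline B)=\nu(B)\,\partial_tf(x)$ for every branch $B=B_t(x)$ with $\nu(B)>0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{last} with $D=A$. For $x\in A$ and $z=x_{\tau(x)}$ we have
\[
f_A(x)=f(x)-q(x,z)f(z).
\]
A path has only countably many sojourns in $A$, so \eqref{pot} shows that $\{L<\zeta\}=\{\xi\in A\}$ up to a $\Q^h$-null set. On this event, the last passage times $\lambda_t$ at the points $\xi_t$ decrease to $L$ as $t\downarrow\tau(\xi)$. Hence the limit $\partial_{\tau(\xi)}f(\xi)$ exists and equals $R$. Since $\xi$ has law $\nu$ under $\Q^h$, this proves the second equality in \eqref{formula}.

Clearly $\{\xi\in\overline A\}\subset\{L<\zeta\}$. It remains to exclude paths that stay in $A$ but come arbitrarily close to a base. Let $x\in A$ with $f(x)<\infty$, and let $z=x_{\tau(x)}$. A path from $x$ that never leaves $A$ and has $\xi\notin\overline A$ hits $x_t$ for every $t\in(\tau(x),|x|)$. Therefore
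\[
\Q_x^f(X\text{ never leaves }A,\ \xi\notin\overline A)\le q(x,x_t)f_A(x_t)
=\frac{f_A(x_t)}{h_A(x_t)}\;\EE_x\int_{H_{x_t}\wedge\zeta}^{H_z\wedge\zeta}e^{-rs}b(X_s)\,ds .
\]
As $t\downarrow\tau(x)$ we have $H_{x_t}\wedge\zeta\uparrow H_z\wedge\zeta$, so the last expectation tends to $0$. Thus the left side vanishes whenever $f_A(x_t)/h_A(x_t)$ stays bounded as $t\downarrow\tau(x)$.

By Lemma \ref{last}, used along the last passage times before $L+\delta$, the point $x=X_{L+\delta}$ has this property $\Q^h$-a.s.\ on $\{L+\delta<\zeta\}$. Since $h_A>0$, formula \eqref{sum} for $h$ shows that every $X_{\eta_k}$ has it $\P_o$-a.s.\ on $\{\eta_k<\zeta\}$. Applying \eqref{htr} at the times $\eta_k$ gives $\Q^f(L+\delta<\zeta,\ \xi\notin\overline A)=0$. Letting $\delta\downarrow0$ proves the first equality in \eqref{formula}.

The special cases are $A=T\setminus\{o\}$ and $A=B$. In the latter, $\partial_tf$ is constant on $B$.
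\end{proof}

We now regard $t\mapsto\partial_tf$ as a process on the probability space $(T,\nu)$. Let $\cF_t$ be the $\sigma$-field of Borel sets $C$ such that $C\cap\{|y|>t\}$ is a union of branches based at height $t$. A Borel function is $\cF_t$-measurable exactly when it is constant on each such branch. The filtration $(\cF_t)$ is right-continuous.

\begin{proposition}\label{super}
For $f\in\cE$, the process $(\partial_tf)_{t\ge0}$ is a non-negative supermartingale. It has a right-continuous modification $Z^f$. For every forest $A$,
\begin{equation}\label{stop}
Z^f_{\tau_A}=\partial_{\tau_A}f\qquad\nu\text{-a.e.\ on }A.
\end{equation}
\end{proposition}

\begin{proof}
For $C\in\cF_t$ and $t'\ge t$, Theorem \ref{main} gives
\begin{equation}\label{dens}
\nu(\partial_{t'}f;C)=\sigma_f\big(\overline{C\cap\{|y|>t'\}}\big).
\end{equation}
The right side is non-increasing and right-continuous in $t'$. This proves the first two claims, and we may take for $Z_t^f$ the upper limit of $\partial_{t'}f$ as $t'\downarrow t$ along the rationals.

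With this choice both sides of \eqref{stop} are Borel and constant on the components of $A$. So it suffices to compare their integrals over a Borel union $C$ of components. Let $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$. Summing \eqref{dens} over the values of $\tau_n$ gives
\[
\nu(Z^f_{\tau_n};C)=\sigma_f\big(\overline{C\cap\{|y|>\tau_n(y)\}}\big).
\]
The left side tends to $\nu(Z^f_\tau;C)$ by backward convergence. The right side increases to $\sigma_f(\overline C)$, which equals $\nu(\partial_\tau f;C)$ by Theorem \ref{main}.
\end{proof}

\section{Excessive functions}\label{EX}

We first recover $f$ from its derivative. For $x\in T$ put
\[
t_*(x)=\inf\{t:q(x,x_t)>0\},\qquad x_*=x_{t_*(x)},\qquad w(x)=\lim_{t\downarrow t_*(x)}q(x,x_t).
\]

\begin{theorem}\label{inv}
Let $X$ be any diffusion on $T$ and let $f\in\cE$. For $\nu$-a.e.\ $y$ and every $x\in[o,y]$, the point $x_*$ is a barrier, the function $\kappa_x(t)=q(x,x_t)h(x_t)$ is continuous and strictly increasing on $(t_*(x),|x|]$, and on this interval
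\begin{equation}\label{diff}
d_t\big(q(x,x_t)f(x_t)\big)=Z_t^f(y)\,d\kappa_x(t).
\end{equation}
Consequently,
\begin{equation}\label{invf}
f(x)=w(x)f(x_*)+\int_{(t_*(x),|x|]}Z_t^f(y)\,d\kappa_x(t).
\end{equation}
\end{theorem}

\begin{proof}
Fix a rational $a\ge0$, and put $\varphi_a(x)=q(x,x_a)$ for $|x|>a$. This is the restriction of an excessive function, namely the reduction of $1$ on $\{|x|\le a\}$. By \eqref{mult}, the set
\[
J(y)=\{t\in(a,|y|]:\varphi_a(y_t)>0\}
\]
is empty or an interval with left endpoint $a$. On it let $F(t)=f(y_t)/\varphi_a(y_t)$ and $S(t)=h(y_t)/\varphi_a(y_t)$. For $t<t'$ in $J(y)$, the numerator and denominator in \eqref{der} equal
\[
\varphi_a(y_{t'})\big(F(t')-F(t)\big)\quad\text{and}\quad\varphi_a(y_{t'})\big(S(t')-S(t)\big).
\]
So $F$ is non-decreasing, $S$ is strictly increasing, and $\partial_tf(y)$ is the right derivative of $F$ with respect to $S$. No point $y_t$ with $t\in J(y)$ is a barrier. By Lemma \ref{seg}, $F$ and $S$ are therefore finite and continuous on $J(y)$ for $\nu$-a.e.\ $y$.

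To show that $dF$ has no singular part, we use $F+S$ as a clock. The function $W=(f+h)/\varphi_a$, with values in $(0,\infty]$, is non-decreasing along rays above height $a$. For each $v>0$, the set
\[
A_v=\{y:W(y_t)>v\text{ for some rational }t\in(a,|y|)\}
\]
is a forest. In the interior of the range of $F+S$, the map $v\mapsto t(v):=\tau_{A_v}(y)$ is the inverse of $F+S$. Apply Theorem \ref{main} and \eqref{stop} to each $A_v$, and then Fubini's theorem. For $\nu$-a.e.\ $y$ and Lebesgue-a.e.\ $v$ in this range, the right derivative $dF/dS$ at $t(v)$ exists and equals $Z:=Z^f_{t(v)}(y)<\infty$.

The functions $F(t(v))$ and $S(t(v))$ are non-decreasing with sum $v$, hence Lipschitz. Their derivatives are a.e.\ equal to $Z/(1+Z)$ and $1/(1+Z)$. Thus $dF=Z^f\,dS$ on $J(y)$.

For $\nu$-a.e.\ $y$ this holds for all rational $a$. Let $x\in[o,y]$, and let $a\in(t_*(x),|x|)$ be rational. Then $(a,|x|]\subset J(y)$, and on this interval
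\[
q(x,x_t)f(x_t)=\varphi_a(x)F(t),\qquad\kappa_x(t)=\varphi_a(x)S(t).
\]
This gives \eqref{diff} and the claims about $\kappa_x$. Formula \eqref{invf} follows from the right-continuity of $f(y_t)$.

Finally, if $x_*=x$, then $x_*$ is a barrier by definition. Suppose that $x_*\ne x$ is not a barrier. Then $\varphi_a(x_*)>0$ for some rational $a<t_*(x)$. By right-continuity, $\varphi_a(x_t)>0$ for some $t\in(t_*(x),|x|)$. Now \eqref{mult} gives $q(x,x_a)>0$, contrary to the definition of $t_*(x)$.
\end{proof}

Next we find all derivatives and all representing measures. Call a finite measure $\sigma$ on $\overline T$ \emph{admissible} if $\sigma(\overline A)=0$ for every forest $A$ with $\nu(A)=0$. An admissible measure may well be singular with respect to $\nu$.

\begin{theorem}\label{range}
Let $X$ be any diffusion on $T$.
\begin{itemize}
\item[\rm(a)] Let $Z$ be a non-negative right-continuous supermartingale on $(T,(\cF_t),\nu)$ with $Z_t(y)=0$ for $t\ge|y|$. Then $Z=Z^f$ for some $f\in\cE$ with $f(o)=\nu(Z_0)$.
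\item[\rm(b)] If $o$ is returning, the representing measures are exactly the admissible measures. Otherwise they are exactly the admissible measures with no mass at $o$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix $n\ge1$, and let $t_j=j2^{-n}$ and $N=n2^n$. Put
\[
k_j=Z_{t_j}-\nu(Z_{t_{j+1}}\mid\cF_{t_j})\quad(1\le j<N),\qquad k_N=Z_{t_N}.
\]
We take non-negative Borel versions with $k_j=0$ on $\{|y|\le t_j\}$. Let $f_j$ be the reduction of $G(k_jb)$ on the ball $\{|x|<t_j\}$. It equals $G(k_jb)$ on the ball, and $f_j(x)=q(x,x_t)f_j(x_t)$ for $t_j\le t\le|x|$. Since $\sigma_{G(k_jb)}=k_j\nu$, formula \eqref{dens} yields
\[
\partial_tf_j=\nu(k_j\mid\cF_t)\,\one_{\{t<t_j\}}.
\]
Hence $f^n=\sum_jf_j$ belongs to $\cE$, $f^n(o)=\nu(Z_{t_1})\le\nu(Z_0)$, and
\[
Z_t^{f^n}=\nu(Z_{t_j}\mid\cF_t)\quad\text{for }t_{j-1}\le t<t_j,\qquad Z_t^{f^n}=0\quad\text{for }t\ge n.
\]
For each $t$ these variables increase a.e.\ to $Z_t$. An increasing limit of right-continuous supermartingales is right-continuous \cite[VI.18]{DM}. Therefore, for $\nu$-a.e.\ $y$, we have $Z_t^{f^n}(y)\uparrow Z_t(y)$ for all $t$.

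Let $f_\infty=\liminf f^n$. By Doob's convergence theorem there is an excessive $f\le f_\infty$ such that, $\P_o$-a.s., $f(X_s)=f_\infty(X_s)$ for all but countably many $s$. We recall the reason. With $g_n=\inf_{m\ge n}f^m$, the process $e^{-rs}g_n(X_s)$ is an optional strong supermartingale, so it has only countably many discontinuities \cite[Appendix I]{DM}. At all other times $g_n$ agrees along the path with its excessive regularization. One takes for $f$ the increasing limit of these regularizations.

We claim that $Z^f=Z$. By Lemma \ref{seg} and Fubini's theorem, $\nu$-a.e.\ $y$ has the following two properties. First, $f=f_\infty$ on $[o,y]$ outside a countable set. Second, for Lebesgue-a.e.\ $t<|y|$ we have $Z_t^g(y)=\partial_tg(y)$ for $g=f,f^1,f^2,\dots$. Fix such $y$ and $t$ with $f(y_t)=f_\infty(y_t)$. There are two cases.

Suppose that $q(y_{t'},y_t)=0$ for all $t'>t$. By \eqref{der} and right-continuity, $\partial_tg(y)=g(y_t)/h(y_t)$ for each of these functions $g$. Hence
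\[
Z^f_t(y)=f_\infty(y_t)/h(y_t)=\lim_nZ_t^{f^n}(y)=Z_t(y).
\]
Suppose instead that $q(x,y_t)>0$ for some $x\in(y_t,y]$. Integrate \eqref{diff} for $f^n$ over an interval $(t',t'']$, where $t<t'<t''\le|x|$ and $f=f_\infty$ at $y_{t'}$ and $y_{t''}$. Taking lower limits and using monotone convergence gives
\[
\int_{t'}^{t''}Z\,d\kappa_x=q(x,x_{t''})f(x_{t''})-q(x,x_{t'})f(x_{t'})=\int_{t'}^{t''}Z^f\,d\kappa_x .
\]
As $\kappa_x$ is strictly increasing, $Z(y)$ and $Z^f(y)$ agree on a dense subset of $(t,|x|)$. By right-continuity they agree at $t$.

So $Z^f_t(y)=Z_t(y)$ for a.e.\ $t$, and hence for all $t$. Finally $f(o)\le f_\infty(o)\le\nu(Z_0)$, and \eqref{root} gives the reverse inequality.

(b) Every $\sigma_f$ is admissible by \eqref{formula}. If $o$ is not returning, then $\Q^f$-a.e.\ path is eventually in $T\setminus\{o\}$, so $\sigma_f(\{o\})=0$ by \eqref{formula}.

Conversely, let $\sigma$ be admissible. The measure $C\mapsto\sigma(\overline{C\cap\{|y|>t\}})$ on $\cF_t$ has a density $Z_t$ with respect to $\nu$. As in Proposition \ref{super}, these densities form a supermartingale with a right-continuous modification. By (a) and \eqref{dens}, the restriction of $\sigma$ to $\overline T\setminus\{o\}$ is a representing measure. The excessive function
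\begin{equation}\label{fo}
f_o(x)=\EE_x(e^{-rH_o^+};H_o^+<\infty)
\end{equation}
satisfies $\partial_tf_o=0$ for $t>0$, so $\sigma_{f_o}=f_o(o)\delta_o$. If $o$ is returning, adding a multiple of $f_o$ produces any required mass at $o$.
\end{proof}

In \eqref{invf}, the only data not visibly contained in $\sigma_f$ are the values of $f$ at barriers. The next theorem says exactly when these are determined too.

\begin{theorem}\label{uniq}
For any diffusion on $T$ the following are equivalent:
\begin{itemize}
\item[\rm(a)] if $f,g\in\cE$ and $\sigma_f=\sigma_g$, then $f=g$ $\nu$-a.e.;
\item[\rm(b)] $\P_o$-a.s., $X$ hits no returning barrier other than $o$.
\end{itemize}
\end{theorem}

\begin{proof}
A Borel set that is hit with positive probability contains a compact set $K$ with the same property, by the section theorem and inner regularity. For compact $K$, the set
\[
A_K=\{y:y_t\in K\text{ for some }t<|y|\}
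\]
is a forest.

Assume (b), and let $\sigma_f=\sigma_g$. Then $f(o)=g(o)$ and $Z^f=Z^g$. By \eqref{invf} and Lemma \ref{seg}, it suffices to show that $X$ a.s.\ hits no barrier at which $f\ne g$. Otherwise $X$ hits, with positive probability, a compact set $K$ of non-returning barriers on which, say, $f>g$. After hitting such a point, the process stays strictly above it. So $X$ is eventually in $A_K$ if and only if it hits $K$. By \eqref{formula} and \eqref{htr},
\[
\sigma_f(\overline{A_K})=\EE_o\big(e^{-rH_K}f(X_{H_K})\big)>\EE_o\big(e^{-rH_K}g(X_{H_K})\big)=\sigma_g(\overline{A_K}),
\]
a contradiction.

Assume that (b) fails. Let $K\not\ni o$ be a compact set of returning barriers that is hit with positive probability. The first hit occurs in $K_0=K\setminus A_K$, the set of points of $K$ with no other point of $K$ below them. Put $U=K\cup A_K$ and
\[
f(x)=\EE_x(e^{-rH^+_{K_0}};H^+_{K_0}<\infty),\qquad g=f\,\one_{T\setminus U}.
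\]
The process cannot leave $U$, and it can enter $U$ only through the closed set $K$. Hence $g$ is excessive, as is $f$.

If $y_t\notin U$, the two functions agree near $y_t$ on $[o,y]$, so $\partial_tf(y)=\partial_tg(y)$. If $y_t\in A_K$, both derivatives vanish by \eqref{mult}. This leaves at most one $t$ for each $y$, so $Z^f=Z^g$. Since $f(o)=g(o)$, we get $\sigma_f=\sigma_g$. But $f>0=g$ on $K_0$, which is hit with positive probability. So (a) fails.
\end{proof}

The results take a simpler form when the root can be reached from every point.

\begin{corollary}\label{acc}
Suppose that $\varphi(x):=q(x,o)>0$ for all $x$, and let $S=h/\varphi$. Then $f\mapsto\sigma_f$ is a bijection from $\cE$, modulo $\nu$-null sets, onto the admissible measures. For $\nu$-a.e.\ $y$ and every $x\in[o,y]$,
\begin{equation}\label{prim}
\frac{f(x)}{\varphi(x)}=f(o)+\int_0^{|x|}Z_t^f(y)\,dS(y_t).
\end{equation}
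The pairs $(f(o),Z^f)$ are exactly the pairs $(c,Z)$ with $Z$ as in Theorem \ref{range}(a) and $\nu(Z_0)\le c<\infty$.
\end{corollary}

\begin{proof}
The root is returning and is the only barrier. So Theorems \ref{range} and \ref{uniq} give everything except \eqref{prim}.

The function $f_o$ in \eqref{fo} equals $\varphi$ off $o$. As $S$ increases along rays, \eqref{der} gives
\[
\partial_0f_o(y)\ge(1-f_o(o))/S(y),\qquad y\ne o.
\]
But $\partial_0f_o=0$ $\nu$-a.e., because $\sigma_{f_o}$ is concentrated at $o$. Thus $f_o(o)=1$; if $\nu=\delta_o$ this is clear, since $X$ then stays at $o$. Hence $\varphi=f_o$ is excessive, and $\varphi(y_t)\to1$ as $t\downarrow0$ for $\nu$-a.e.\ $y$. In \eqref{invf} we therefore have $x_*=o$, $w(x)=\varphi(x)$ and $\kappa_x(t)=\varphi(x)S(x_t)$, which gives \eqref{prim}.
\end{proof}

\begin{corollary}\label{martin}
Suppose in addition that $\nu(B)>0$ for every branch $B$. This holds if every point can be hit from $o$. Put
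\[
M(x,y)=\varphi(x)\Big(1+\int_0^{|x\wedge y|}\frac{dS(x_t)}{\nu(B_t(x))}\Big),\qquad x\in T,\ y\in\overline T.
\]
Then $G(x,dy)=M(x,y)\,G(o,dy)$, so $M$ is the Martin kernel. The map $f\mapsto\sigma_f$ is a bijection from $\cE$ onto all finite measures on $\overline T$, and
\[
f(x)=\int_{\overline T}M(x,y)\,\sigma_f(dy)\qquad\text{for every }x\in T.
\]
\end{corollary}

\begin{proof}
Only the empty forest is $\nu$-null, so every finite measure is admissible. By \eqref{prim} and right-continuity, for $\nu$-a.e.\ $y$ we have $Z^f_t(y)=\partial_tf(y)$ for all $t<|y|$. By Theorem \ref{main} this equals $\sigma_f(\overline{B_t(y)})/\nu(B_t(y))$.

Fix $x$ and $t'<|x|$. The point $x_{t'}$ lies on $[o,y]$ for all $y$ in the branch $B_{t'}(x)$, which has positive measure. So \eqref{prim} holds at $x_{t'}$. Letting $t'\uparrow|x|$ and using Lemma \ref{seg}(b), we obtain
\[
\frac{f(x)}{\varphi(x)}=\sigma_f(\overline T)+\int_0^{|x|}\frac{\sigma_f(\overline{B_t(x)})}{\nu(B_t(x))}\,dS(x_t).
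\]
Since $y\in\overline{B_t(x)}$ means $|x\wedge y|>t$, Fubini's theorem gives the representation. Taking $f=G(kb)$ gives the statement about $G$.
\end{proof}

\section{Graphs with cycles}\label{GR}

Let $\Gamma$ be a connected, locally finite metric graph. Loops, multiple edges and infinite edges are allowed. Fix a point $o$, which we count as a vertex. Let $X$ be a Borel right process on $\Gamma$ with continuous paths on $[0,\zeta)$, and assume that every edge is visited from $o$ with positive probability. Inside each edge, $X$ is assumed to behave as a regular linear diffusion, with its own scale function, speed measure $m$ and killing measure. Nothing is assumed at the vertices, and $X$ need not be symmetric.

We keep the conventions on $r$ and the notation $G$, $h$, $\cE$, $\Q^f$, $f_D$ of Section \ref{P}. Inside an edge, each $f\in\cE$ is a finite excessive function of a linear diffusion. It is therefore continuous there and has one-sided scale derivatives \cite{Sal}.

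\begin{theorem}\label{graph}
Inside each edge, $G(o,dy)=g(y)\,m(dy)$, where $g$ is continuous and has one-sided scale derivatives. Let $D\not\ni o$ be an open set whose boundary is a locally finite set of interior points of edges, each having $D$ on exactly one side. Let $'$ denote the scale derivative in the direction of $D$. Then, for $f\in\cE$,
\begin{equation}\label{g1}
\Q^f(X\text{ is eventually in }D)=\sum_{z\in\partial D}g(z)\,f_D'(z).
\end{equation}
If $\partial D$ is finite, then also
\begin{equation}\label{g2}
\Q^f(X\text{ is eventually in }D)=\sum_{z\in\partial D}\big(f'(z)g(z)-g'(z)f(z)\big).
\end{equation}
\end{theorem}

\begin{proof}
Let $I=[z,\tilde z]$ be a compact interval inside an edge. Let $\psi_1$ and $\psi_2$ be the fundamental solutions on $I$ that vanish at $z$ and at $\tilde z$ respectively, with inward scale derivative $1$ there. Their Wronskian is $\omega=\psi_1(\tilde z)=\psi_2(z)$. By \cite[Chapter II]{BS}, the diffusion killed at the endpoints has Green kernel
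\[
G_I(x,dy)=\omega^{-1}\psi_1(\min(x,y))\,\psi_2(\max(x,y))\,m(dy),
\]
and its discounted probabilities of exit at $\tilde z$ and $z$ are $\psi_1(x)/\omega$ and $\psi_2(x)/\omega$.

A \emph{traversal} from $z$ to $x\in I$ is a piece of path that runs from $z$ to $x$ through the open interval between them. Let $U(x)$ be the $\P_o$-expected number of such traversals, each discounted at its final time. Define $V(x)$ in the same way for traversals from $\tilde z$ to $x$. For interior $x$ both are finite, since $(U(x)+V(x))\,G_Ib(x)\le h(o)$. The strong Markov property gives
\[
U(\tilde z)=U(x)\psi_1(x)/\omega,\qquad V(z)=V(x)\psi_2(x)/\omega .
\]
Let $C\subset[x,\tilde x]\subset(z,\tilde z)$ be Borel. A sojourn in $(z,\tilde z)$ reaches $C$ only after a traversal from $z$ to $x$ or from $\tilde z$ to $\tilde x$. Hence
\[
G(o,C)=U(x)G_I(x,C)+V(\tilde x)G_I(\tilde x,C)=\int_C\big(U(\tilde z)\psi_2+V(z)\psi_1\big)\,dm .
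\]
As $I$ is arbitrary, this proves the first assertion. Evaluating the density at the endpoints gives
\begin{equation}\label{UV}
U(\tilde z)=g(z)/\omega,\qquad V(z)=g(\tilde z)/\omega .
\end{equation}
In particular $g>0$. As $\tilde z\to z$, the ratio of $\omega$ to the scale length of $I$ tends to $1$.

Now let $z\in\partial D$ and $(z,\tilde z]\subset D$. The path has a final sojourn in $D$ that starts at $z$ and reaches $\tilde z$ exactly when some traversal from $z$ to $\tilde z$ is followed by no exit from $D$. At most one traversal has this property. By \eqref{htr} and \eqref{UV}, this event has $\Q^f$-mass $g(z)f_D(\tilde z)/\omega$. As $\tilde z\to z$, it increases to the event that a final sojourn starts at $z$. So $f_D'(z)$ exists, and summing over $z$ gives \eqref{g1}.

Suppose that $\partial D$ is finite, and choose the intervals $[z,\tilde z]$ disjoint. Let $N_z^+$ and $N_z^-$ count the traversals from $z$ to $\tilde z$ and from $\tilde z$ to $z$. By \eqref{htr} and \eqref{UV}, both are $\Q^f$-integrable, and
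\[
\Q^f(N_z^+-N_z^-)=\frac{f(\tilde z)g(z)-g(\tilde z)f(z)}{\omega}\longrightarrow f'(z)g(z)-g'(z)f(z)
\]
as $\tilde z\to z$. These traversals are exactly the passages between $D^c$ and $\tilde D=D\setminus\bigcup_z(z,\tilde z)$. The path starts in $D^c$. So $\sum_z(N_z^+-N_z^-)$ equals $1$ if the last of these two sets to be visited is $\tilde D$, and $0$ otherwise. As the intervals shrink along a sequence, this variable tends to the indicator that $X$ is eventually in $D$. Bounded convergence gives \eqref{g2}.
\end{proof}

\begin{remark}
Let $\overline\Gamma$ be a metrizable compactification in which $X_s$ converges $\Q^f$-a.s.\ as $s\uparrow\zeta$, and let $\sigma_f$ be the law of the limit. For the Martin compactification this is the Martin representing measure \cite{KW}. Formula \eqref{g1} and the total mass $f(o)$ determine $\sigma_f$, even when the boundary is larger than the set of ends.

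Indeed, let $\chi\ge0$ be continuous on $\overline\Gamma$ and piecewise linear on $\Gamma$, with locally finitely many pieces, and let $\chi(o)=0$. For all but countably many $v>0$, the set $D=\Gamma\cap\{\chi>v\}$ satisfies the assumptions of the theorem and $\sigma_f(\chi=v)=0$. Then \eqref{g1} equals $\sigma_f(\chi>v)$. Such functions $\chi$, together with the constants, span a dense subspace of $C(\overline\Gamma)$.
\end{remark}

\section{Examples}\label{E}

In the examples $r>0$, $\zeta=\infty$ and $h=1$. We write $\theta=\sqrt{2r}$.

\begin{example}[Walsh diffusions]
Let the radial part be the diffusion of \cite{LMS}, and let the angle $\alpha$ of an excursion have an arbitrary law $\mu$ on the circle. Starting from the vertex, angle and radius are independent, and $\nu((t,\infty)\times E)=-\varphi^+(t)\mu(E)/c_r$. Moreover $\partial_tf=f-\varphi f^+/\varphi^+$ along each ray. Theorem \ref{main} gives
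\[
\sigma_f((t,\infty]\times E)=\frac1{c_r}\int_E\big(f^+(t,\alpha)\varphi(t)-\varphi^+(t)f(t,\alpha)\big)\,\mu(d\alpha).
\]
For $\mu=\sum_ip_i\delta_{\alpha_i}$ this is \eqref{lms}. By Corollary \ref{acc}, the representing measures are the finite measures whose angular marginal off the vertex is absolutely continuous with respect to $\mu$. If $\mu$ has no atoms, the vertex is the only point that can carry an atom of a representing measure.
\end{example}

\begin{example}[The Brownian snake]
Let $T$ be the set of continuous paths $y:[0,|y|]\to\R^n$ starting at $0$, and let $y_t$ be the restriction of $y$ to $[0,t]$. Let $X$ be the Brownian snake, whose height is a reflecting Brownian motion \cite{LG}. Every branch is $\nu$-null. We have $\varphi(y)=e^{-\theta|y|}$, and $\nu$ is the law of a Brownian path stopped at an independent exponential time of rate $\theta$.

For a right-continuous process $N\ge0$ adapted to the Brownian path, $e^{\theta t}N_t\one_{\{t<|y|\}}$ is a $\nu$-supermartingale exactly when $N$ is a supermartingale under Wiener measure. By Corollary \ref{acc}, the functions in $\cE$ are, up to $\nu$-null sets, precisely
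\[
f(y)=e^{-\theta|y|}\Big(c+\theta\int_0^{|y|}e^{2\theta t}N_t(y)\,dt\Big),
\]
where $N$ is a non-negative right-continuous Brownian supermartingale and $\EE N_0\le c<\infty$. The measure $\sigma_f$ is the F\"ollmer measure of $N$ plus the mass $c-\EE N_0$ at the root.
\end{example}

\begin{example}[Barriers]
For uniform motion to the right on $[0,\infty)$, every point is a non-returning barrier. Theorem \ref{main} gives $\sigma_f((t,\infty])=e^{-rt}f(t)$, so $\sigma_f$ determines $f$ and has no mass at $0$.

For Brownian motion on $[0,1]$ reflected at the root $0$ and stopped at $1$, the point $1$ is a returning barrier. The excessive functions $\cosh(\theta x)$ and $\cosh(\theta x)\one_{\{x<1\}}$ both have representing measure $\delta_1$, although $\nu(\{1\})>0$. So both alternatives in Theorem \ref{uniq} occur.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ana} Anagnostakis, A.: General diffusions on the star graph as time-changed Walsh Brownian motion. arXiv:2502.19299, 2025.

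\bibitem{AEW} Athreya, S., Eckhoff, M. and Winter, A.: Brownian motion on $\R$-trees. {\em Transactions of the American Mathematical Society}, Vol. 365, pp. 3115--3150, 2013.

\bibitem{BPY} Barlow, M.T., Pitman, J. and Yor, M.: On Walsh's Brownian motions. {\em S\'eminaire de Probabilit\'es}, Vol. 23, pp. 275--293, 1989.

\bibitem{BZ} Bayraktar, E. and Zhang, X.: Embedding of Walsh Brownian motion. {\em Stochastic Processes and their Applications}, Vol. 134, pp. 1--28, 2021.

\bibitem{BS} Borodin, A.N. and Salminen, P.: {\em Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Birkh\"auser, Basel, 2015.

\bibitem{Car} Cartier, P.: Fonctions harmoniques sur un arbre. {\em Symposia Mathematica}, Vol. 9, pp. 203--270, 1972.

\bibitem{DM} Dellacherie, C. and Meyer, P.-A.: {\em Probabilities and Potential B}. North-Holland, Amsterdam, 1982.

\bibitem{Doob} Doob, J.L.: Conditional Brownian motion and the boundary limits of harmonic functions. {\em Bulletin de la Soci\'et\'e Math\'ematique de France}, Vol. 85, pp. 431--458, 1957.

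\bibitem{FJ} Favre, C. and Jonsson, M.: {\em The Valuative Tree}. Lecture Notes in Mathematics 1853, Springer, Berlin, 2004.

\bibitem{FK} Fitzsimmons, P.J. and Kuter, K.E.: Harmonic functions on Walsh's Brownian motion. {\em Stochastic Processes and their Applications}, Vol. 124, pp. 2228--2248, 2014.

\bibitem{Fol} F\"ollmer, H.: The exit measure of a supermartingale. {\em Z. Wahrscheinlichkeitstheorie verw. Gebiete}, Vol. 21, pp. 154--166, 1972.

\bibitem{FW} Freidlin, M.I. and Wentzell, A.D.: Diffusion processes on graphs and the averaging principle. {\em Annals of Probability}, Vol. 21, pp. 2215--2245, 1993.

\bibitem{KY} Karatzas, I. and Yan, M.: Semimartingales on rays, Walsh diffusions, and related problems of control and stopping. {\em Stochastic Processes and their Applications}, Vol. 129, pp. 1921--1963, 2019.

\bibitem{KW} Kunita, H. and Watanabe, T.: Markov processes and Martin boundaries, part I. {\em Illinois Journal of Mathematics}, Vol. 9, pp. 485--526, 1965.

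\bibitem{LG} Le Gall, J.-F.: Hitting probabilities and potential theory for the Brownian path-valued process. {\em Annales de l'Institut Fourier}, Vol. 44, pp. 277--306, 1994.

\bibitem{LMS} Lempa, J., Mordecki, E. and Salminen, P.: Diffusion spiders: Green kernel, excessive functions and optimal stopping. arXiv:2209.11491, 2022.

\bibitem{MSW} Meyer, P.-A., Smythe, R.T. and Walsh, J.B.: Birth and death of Markov processes. {\em Proceedings of the Sixth Berkeley Symposium}, Vol. 3, pp. 295--305, 1972.

\bibitem{Naim} Na\"im, L.: Sur le r\^ole de la fronti\`ere de R.S. Martin dans la th\'eorie du potentiel. {\em Annales de l'Institut Fourier}, Vol. 7, pp. 183--281, 1957.

\bibitem{PW} Picardello, M.A. and Woess, W.: Boundary representations of $\lambda$-harmonic and polyharmonic functions on trees. arXiv:1802.01976, 2018.

\bibitem{Sal} Salminen, P.: Optimal stopping of one-dimensional diffusions. {\em Mathematische Nachrichten}, Vol. 124, pp. 85--101, 1985.

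\bibitem{Sharpe} Sharpe, M.: {\em General Theory of Markov Processes}. Academic Press, Boston, 1988.

\bibitem{Tou} Touhami, W.: Sticky Walsh diffusions with general spinning measures. arXiv:2611.38737, 2026.

\bibitem{Walsh} Walsh, J.B.: A diffusion with a discontinuous local time. {\em Ast\'erisque}, Vol. 52--53, pp. 37--45, 1978.

\end{thebibliography}
\end{document}
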